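\documentclass[prd,aps,twocolumn,nofootinbib,eqsecnum,amsmath,amssymb]{revtex4-1}
\DeclareMathOperator\erf{erf}
\DeclareMathOperator\erfc{erfc}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Event horizon of the nonlocal Kerr metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the event horizon of the nonlocal Kerr metric of Frolov and Pinedo Soto without expanding in the nonlocality scale $\ell$. For an arbitrary Kerr-Schild potential $\Phi(r,\theta)$ we prove a necessary and sufficient condition for the existence of the horizon and characterize the horizon exactly. For the nonlocal potential with large $\mu=M/\ell$ this gives the horizon shift with a bound on the remainder. Already at first order it differs from the shift obtained earlier from a marginally trapped surface. Our main result is that the horizon is not smooth, although the metric is analytic near it. For spins not too close to zero or to $M$, it has as many derivatives as one wishes when $\mu$ is large, but for each fixed large $\mu$ it fails to be $C^\infty$ at all but finitely many spins. We also show that the largest spin obeys $1-a/M\simeq18\,\mu^{-4}\ln^2\mu$, and that near this limit the horizon can have conical tips. The same method excludes a smooth horizon of the disformed Kerr metric for all but isolated spins.
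\end{abstract}

\maketitle

\section{Introduction}

The event horizon of the Kerr metric \cite{Kerr} is a Killing horizon, and its position is a root of a quadratic equation. Carter showed that the first property holds for stationary axisymmetric black holes whose Killing vectors obey the circularity condition \cite{Carter}. It is also known that, under the null energy condition and suitable global assumptions, a stationary event horizon is smooth, and that it is analytic if the metric is analytic \cite{CDGH,HM}. Neither assumption needs to hold for rotating black holes in modified gravity.

An example is the nonlocal Kerr metric of Frolov and Pinedo Soto \cite{FP}. It has the Kerr-Schild form
\be\label{KS}
g_{\mu\nu}=\eta_{\mu\nu}+\Phi\, l_\mu l_\nu
\ee
with the null congruence of the Kerr solution, while $\Phi$ is obtained from a Poisson equation with the form factor $\exp(-\ell^2\triangle)$. This metric is not circular. Assuming that the horizon exists and is close to the Kerr one, the authors of \cite{FP} identified it with a marginally trapped surface, derived a linear equation for its shift and solved that equation numerically.

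Other work on noncircular black holes starts from the condition that a surface $r=H(\theta)$ is null,
\be\label{HE}
H'^2+\Delta(H,\theta)=0\, ,
\ee
where $\Delta=0$ is the inner boundary of the ergoregion \cite{Joh,ABCH,BM}. This equation has been solved numerically for regular, semiclassical and hairy black holes \cite{EH,F1,F2}, and the mechanics of such horizons has been studied \cite{DM}. It is of first order, whereas regularity imposes conditions at both poles and at the equator. Anson, Babichev, Charmousis and Hassaine \cite{ABCH} pointed out this difficulty for the disformed Kerr metric. They found a local necessary condition for $H$ to be twice differentiable, which fails above a critical spin. The closest rigorous result known to us is that of Eskin and Hall \cite{EskinHall}, who constructed horizons, possibly with corners, for stationary metrics in two space dimensions. These papers do not decide whether a horizon without corners is smooth.

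In this paper we first show that the event horizon of the metric \eqref{KS} is the largest solution of the inequality $H'^2+\Delta\le0$. We then prove a dichotomy for analytic families of equations \eqref{HE}: the relevant branch of the solution is smooth either for all values of the parameter or only for isolated ones. Applied to the nonlocal Kerr metric, these results correct the shift found in \cite{FP}, give the largest spin, and show that the horizon has only finitely many derivatives.

Two ideas are taken from other fields. Selecting the largest subsolution is Perron's method for Hamilton-Jacobi equations \cite{Ishii}, whose relation to causal boundaries is discussed in \cite{Ming}. The mismatch between the separatrix of a saddle and the analytic invariant curve of a node is known from unfoldings of saddle-nodes \cite{Rou,KS}.

Section~\ref{S2} describes the causal curves of the metric. The horizon for an arbitrary potential is found in section~\ref{S3}, and its smoothness is studied in section~\ref{S4}. Section~\ref{S5} contains the results for the nonlocal Kerr metric and section~\ref{S6} those for the disformed Kerr metric. Section~\ref{S7} is a discussion. Three longer arguments are given in the appendices.

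\section{Kerr-Schild metric and its causal curves}\label{S2}

\subsection{Coordinates}

In oblate spheroidal coordinates the flat metric and the incoming congruence are
\be
\begin{split}
ds_0^2&=-dt^2+\frac{\Sigma\,dr^2}{r^2+a^2}+\Sigma\,d\theta^2+(r^2+a^2)\sin^2\theta\,d\phi^2 ,\\
l_\mu dx^\mu&=-dt-\frac{\Sigma\,dr}{r^2+a^2}-a\sin^2\theta\,d\phi\, ,
\end{split}
\ee
where $\Sigma=r^2+y^2$ and $y=a\cos\theta$. We put $v=t+r$ and $d\varphi=-d\phi+a\,dr/(r^2+a^2)$. The metric \eqref{KS} becomes
\be\label{MET}
\begin{split}
ds^2={}&-\frac{\Delta}{\Sigma}\lambda^2+2\lambda\,dr+\Sigma\,d\theta^2\\
&+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\varphi-a\,dv\right]^2 ,\\
\lambda={}&dv-a\sin^2\theta\,d\varphi\, ,\quad \Delta=r^2+a^2-\Sigma\Phi\, .
\end{split}
\ee
We consider the domain $r>0$ and assume only that $\Phi(r,\theta)$ is locally Lipschitz and is $O(1/r)$ at infinity. Then $\Delta>0$ for $r\ge r_\infty$, with some constant $r_\infty$. Functions of $\theta$ are extended to even $2\pi$-periodic functions. Subscripts $r$, $\theta$ and $y$ denote partial derivatives.

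\subsection{Causal curves}

The null vector $-\partial_r$ is future directed. Hence along any future directed causal curve $\chi\equiv\lambda_\mu\dot x^\mu/\Sigma\ge0$. If $\chi>0$, the condition $ds^2\le0$ gives $2\dot r\le\chi\Delta-\dot\theta^2/\chi$. If $\chi=0$, then $\dot\theta=0$ and $\dot r\le0$. In both cases
\be\label{CONE}
\dot r-p\,\dot\theta\le\tfrac12\chi\,(\Delta+p^2)\quad\text{for every real }p\, .
\ee
Conversely, for any prescribed $\theta(\tau)$ the equations
\be\label{NULL}
\dot r=\tfrac12(\Delta-\dot\theta^2)\, ,\quad \dot v=r^2+a^2\, ,\quad \dot\varphi=a
\ee
define a future directed null curve with $\chi=1$.

We say that a point escapes if a future directed causal curve joins it to the region $r\ge r_\infty$. From there the rays \eqref{NULL} with $\dot\theta=0$ reach infinity. By symmetry, this property depends only on $(r,\theta)$. Since $-\partial_r$ is causal, if $(r,\theta)$ escapes then so does $(r',\theta)$ for $r'>r$. The event horizon is therefore described by the function
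\be
H(\theta)=\inf\{r:\ (r,\theta)\ \text{escapes}\}\, .
\ee
We say that the horizon exists if it encloses the disc $r=0$, that is, if $\inf H>0$.

\section{Event horizon for an arbitrary potential}\label{S3}

\subsection{Existence}

Let us call a positive Lipschitz function $f(\theta)$ a barrier if
\be\label{BAR}
f'^2+\Delta(f,\theta)\le0
\ee
almost everywhere. By continuity, $\Delta(f,\theta)\le0$ then holds everywhere. We prove two statements.
\begin{itemize}
\item[(H1)] The horizon exists if and only if a barrier exists, and then $H$ is the largest barrier.
\item[(H2)] In this case $H$ is differentiable and obeys \eqref{HE} except at corners. Each corner is a local maximum of $H$ at which $\Delta<0$.
\end{itemize}

Let $f$ be a barrier and put $d=r-f(\theta)$ along a future directed causal curve. At almost every point of the curve either $\dot\theta=0$, or $f'$ exists and obeys \eqref{BAR}. Using \eqref{CONE} with $p=0$ in the first case and $p=f'$ in the second, we get
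\be
\dot d\le\tfrac12\chi\,[\Delta(r,\theta)-\Delta(f,\theta)]\le C|d|\, .
\ee
By Gronwall's inequality the condition $d\le0$ is preserved. Hence $H\ge f$.

Conversely, let $\inf H>0$. Then $\Delta(H,\theta)\le0$, since otherwise the ray \eqref{NULL} with $\dot\theta=0$ would carry a point just below $H$ to a point above it. Fix $q>0$. Start at $(r,\theta_1)$ with $r<H(\theta_1)$ and follow \eqref{NULL} with $|\dot\theta|=q$ to a nearby angle $\theta_2$. The end point does not escape, so its radius is at most $H(\theta_2)$. In the limit $r\to H(\theta_1)$ this gives
\be
\frac{H(\theta_1)-H(\theta_2)}{|\theta_1-\theta_2|}\le\frac{q^2-\Delta(H(\theta_1),\theta_1)}{2q}+O(|\theta_1-\theta_2|)
\ee
uniformly in $\theta_1$. Thus $H$ is Lipschitz. Minimizing over $q$ we find $|H'|\le\sqrt{-\Delta}$ wherever $H'$ exists. This proves (H1).

At a point where $\Delta(H,\theta)=0$ the last inequality shows that $H'$ exists and vanishes. Around a point where $\Delta(H,\theta)<0$ take a short interval $[\theta_1,\theta_2]$, chosen symmetric if the point is a pole. Let $Y_\pm$ solve $Y_\pm'=\pm\sqrt{-\Delta(Y_\pm,\theta)}$ with $Y_+(\theta_1)=H(\theta_1)$ and $Y_-(\theta_2)=H(\theta_2)$. By comparison, $H\le Y_\pm$. Replacing $H$ on the interval by $\min(Y_+,Y_-)$ gives another barrier. Since $H$ is the largest one, $H=\min(Y_+,Y_-)$ there. This proves (H2).

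\subsection{Explicit solution}

Suppose now that $\Delta$ is $C^1$ for $r\ge r_0>0$ and that
\be\label{MON}
\Delta(r_0,\theta)<0\, ,\quad \Delta_r\ge\sigma>0\ \text{ for } r\ge r_0\, .
\ee
Then $\Delta$ has a single zero $r=R(\theta)>r_0$, which is the inner boundary of the ergoregion. The constant $r_0$ is a barrier, so $r_0\le H\le R$. For each angle $\vartheta$ define $Y_\vartheta(\theta)$ by the initial value problem
\be\label{IVP}
\frac{dY_\vartheta}{d|\theta-\vartheta|}=\sqrt{\max[-\Delta(Y_\vartheta,\theta),0]}\, ,\quad Y_\vartheta(\vartheta)=R(\vartheta)\, .
\ee
The right-hand side does not increase with $Y_\vartheta$. Hence the solution is unique and the comparison principle holds.
\begin{itemize}
\item[(H3)] Under condition \eqref{MON},
\begin{align}
&H(\theta)=\min_\vartheta Y_\vartheta(\theta)\, ,\label{EXACT}\\
&0\le R-H\le\sigma^{-1}\max R'^2\, ,\label{GAP}
\end{align}
and any periodic $C^1$ solution $\tilde H\ge r_0$ of \eqref{HE} coincides with $H$.
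\end{itemize}

Indeed, $H(\vartheta)\le R(\vartheta)$ and \eqref{BAR} imply $H\le Y_\vartheta$. Starting from $\theta$, follow $H$ downhill to the first angle $\vartheta$ at which $H=R$. Such an angle exists because, by (H2), $H$ has no local minimum where $\Delta<0$. On this arc $H$ solves \eqref{IVP}, which proves \eqref{EXACT}. The same descent along $\tilde H$ gives $\tilde H(\theta)=Y_\vartheta(\theta)\ge H(\theta)$, while $\tilde H\le H$ by (H1). Finally, $\max(R-c,r_0)$ is a barrier for $c=\sigma^{-1}\max R'^2$, which proves \eqref{GAP}.

Equation \eqref{EXACT} replaces an overdetermined boundary value problem by initial value problems. No conditions at the poles or at the equator have to be imposed.

\section{Smoothness of the horizon}\label{S4}

\subsection{Phase flow}

Let $\Delta$ be smooth with $\Delta_r>0$. On the surface $p^2+\Delta(r,\theta)=0$, where $(\theta,p)$ are coordinates, consider the flow
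\be\label{FLOW}
\dot\theta=p\, ,\quad \dot r=p^2\, ,\quad \dot p=-\tfrac12(p\,\Delta_r+\Delta_\theta)\, .
\ee
Differentiating \eqref{HE} shows that for a $C^2$ solution the curve $r=H(\theta)$, $p=H'(\theta)$ is invariant under this flow. The fixed points are the critical points of $R$. Their eigenvalues $\kappa$ obey
\be\label{EIG}
2\kappa^2+\Delta_r\kappa+\Delta_{\theta\theta}=0\, ,\quad \Delta_{\theta\theta}=-\Delta_rR''\, .
\ee
If the curve passes through a fixed point, then $H''$ equals one of the eigenvalues there. A nondegenerate minimum of $R$ is a saddle, and its negative eigenvalue is less than $-\Delta_r/2$. A nondegenerate maximum is a sink. The sink is a focus if
\be\label{FOC}
\Delta_r^2<8\Delta_{\theta\theta}\, .
\ee
Otherwise it is a node, and we denote by $\nu\ge1$ the ratio of its eigenvalues.

In \cite{ABCH} the absence of a focus was found as a necessary condition for a twice differentiable horizon. We need a version that assumes no differentiability.
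\begin{itemize}
\item[(S1)] If \eqref{MON} holds and $\theta=\beta$ is a focus, then $H(\beta)<R(\beta)$. If $\beta$ is a pole, the horizon has a conical tip there.
\end{itemize}
Suppose that $H(\beta)=R(\beta)$, and put $g=R(\beta)-H\ge0$ and $x=|\theta-\beta|$. Near $\beta$, inequality \eqref{BAR} reads
\be
g'^2\le\Delta_r\,g-\tfrac12\Delta_{\theta\theta}\,x^2+o(g+x^2)\, .
\ee
In particular $g'^2\le Cg$, so $c=\limsup g/x^2$ is finite. Integrating the inequality gives $4c^2\le\Delta_rc-\frac12\Delta_{\theta\theta}$, which contradicts \eqref{FOC}. Thus $\Delta(H(\beta),\beta)<0$. At a pole, (H2) and the evenness of $H$ then imply a corner.

\subsection{Analytic families}

We call a hill an interval $[\alpha,\gamma]$ with the following properties:
\begin{itemize}
\item $\alpha$ is a nondegenerate minimum of $R$, and $R(\gamma)=R(\alpha)$;
\item the only critical point of $R$ in $(\alpha,\gamma)$ is a nondegenerate maximum $\beta$;
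\item $\Delta_r>0$ on the set $K$ defined by $\alpha\le\theta\le\gamma$ and $R(\alpha)\le r\le R(\theta)$.
\end{itemize}
Let $\Gamma$ be the separatrix that leaves the saddle $\alpha$ with $p>0$. Along it $r$ increases and $\Delta\le0$, so $(r,\theta)$ cannot leave $K$. On its limit set $r$ is constant and larger than $R(\alpha)$. By \eqref{FLOW} this set consists of fixed points, so $\Gamma$ ends at the sink $\beta$.

We say that $\Gamma$ is smooth if its final part, together with the sink, is a regular $C^\infty$ arc.
\begin{itemize}
\item[(S2)] If a periodic $C^\infty$ solution of \eqref{HE} has $H(\alpha)=R(\alpha)$ and $H''(\alpha)\ge-\Delta_r/2$, then $\Gamma$ is smooth.
\end{itemize}
Indeed, $H''(\alpha)$ must then be the positive eigenvalue. Hence the graph of $H'$ from $\alpha$ to the next zero of $H'$ is the orbit $\Gamma$, and this zero is the sink.

The main statement of this section is the following.
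\begin{itemize}
\item[(S3)] Let $\Delta$ be real analytic in $r$, $\theta$ and a parameter $s$ that runs over an interval $I$. Suppose that for each $s\in I$ there is a hill whose saddle and sink depend continuously on $s$. Then either $\Gamma$ is smooth for all $s$, or the values of $s$ for which it is smooth have no accumulation point in $I$. The second alternative holds if the sink is a focus for at least one $s\in I$.
\end{itemize}
The proof is given in appendix~\ref{A1}. It also shows that if $\Gamma$ is not smooth and ends at a node with $\nu>1$, then it is not a $C^m$ arc for any integer $m\ge\nu$.

Thus a focus at a single parameter value excludes smoothness almost everywhere in the family, including the range where the sink is a node and the horizon has no corners. That parameter value need not describe a black hole.

\section{Horizon of the nonlocal Kerr metric}\label{S5}

\subsection{Potential and results}

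For $r>|y|$ the potential of \cite{FP} is
\be
\Phi=\mu\,\Re\left(\frac{\erf\zeta}{\zeta}\right) ,\quad \zeta=\frac{r+iy}{2\ell}\, ,\quad \mu=\frac M\ell\, .
\ee
Our results hold for any locally Lipschitz continuation to $r<|y|$, including the one used in \cite{FP}. With $b^2=M^2-a^2$ one has, for $r>|y|$,
\be\label{DEL}
\Delta=(r-M)^2-b^2+U\, ,\quad U=2M\,\Re[(r-iy)\erfc\zeta]\, .
\ee
For $0<a<M$ the Kerr horizon is at $r_H=M+b$, and we introduce
\be
\xi=\frac{Mb}{2\ell^2\ln\mu}\, ,\quad \varepsilon=M\ell\,e^{-br_H/2\ell^2}\, .
\ee
At fixed $a/M$ the parameter $\xi$ grows like $\mu^2/\ln\mu$, so bounded values of $\xi$ correspond to nearly extremal spins.

The following statements hold for all sufficiently large $\mu$. The threshold for $\mu$ does not depend on $a$, but it may depend on $\delta$ in (N1) and on $k$ in (N3).
\begin{itemize}
\item[(N1)] Let $0<\delta<1$. The horizon exists if $\xi\ge3+\delta$. It does not exist if $\xi\le3-\delta$ or $a\ge M$. The largest spin therefore obeys
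\be\label{AMAX}
1-\frac{a_{\max}}{M}=\big(18+o(1)\big)\frac{\ln^2\mu}{\mu^4}\, .
\ee
\item[(N2)] For $\xi\ge4$, with an absolute constant $C$,
\be\label{SHIFT}
|H-r_H-h_V|\le\frac{C\mu^4\varepsilon^2}{b^3}\, ,\quad h_V=-\frac{U(r_H,y)}{2b}\, .
\ee
\item[(N3)] For any given $k$, the function $H$ is of class $C^k$ when $\xi\ge20$.
\item[(N4)] Among the spins with $a\ge7\ell^2/M$ and $\xi\ge20$ there are at most finitely many for which $H$ is $C^\infty$.
\item[(N5)] If $4\le\xi\le9/2$ and $ar_H/2\ell^2$ lies in $[0,\pi/2]$ modulo $2\pi$, the horizon has conical tips at the poles.
\end{itemize}

In the proofs we use units $2\ell=1$, so that $\mu=2M$, and put $L=\ln\mu$. Then $b=\xi L/\mu$. The representation
\be
\erfc\zeta=\frac{2}{\sqrt\pi}e^{-\zeta^2}\int_0^\infty e^{-t^2-2\zeta t}dt
\ee
gives, for $|y|\le r$,
\begin{align}
|U|&\le\mu\,e^{y^2-r^2}\, ,\label{UB}\\
U&=\frac{\mu}{\sqrt\pi}\,\Re\left[e^{-\zeta^2}\,\frac{\bar\zeta}{\zeta}\,G(\zeta)\right] .\label{UA}
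\end{align}
Here $G$ is holomorphic and $G=1+O(\zeta^{-2})$ in the sector $|\arg\zeta|\le\pi/3$. Consequently, for $r\ge M$ and $|y|\le M$,
\be\label{UD}
|\partial_r^i\partial_y^jU|\le C_{ij}\,r^{i+j}\mu\,e^{y^2-r^2}\, .
\ee

\subsection{Shift of the event horizon}

Let $\xi\ge3+\delta$ and put $r_0=M+(1-\delta/8)b$. For $r\ge r_0$ one has $r^2-y^2\ge(3+\delta/2)L$. By \eqref{UB} and \eqref{UD},
\be
|U|\le\mu^{-2-\delta/2}\, ,\quad |U_r|\le C\mu^{-1-\delta/2}\, .
\ee
Since $b\ge1/\mu$, condition \eqref{MON} holds with $\sigma=b$. This proves the existence part of (N1), and the horizon is given exactly by \eqref{EXACT}. It lies in the domain $r>M$, where the metric is analytic.

The equation $(R-M)^2=b^2-U$ gives $|R-r_H|\le|U|/b=o(1/\mu)$. Hence $\mu e^{y^2-r^2}\le C\varepsilon$ for $r$ between $R$ and $r_H$, and $|R-r_H|\le C\varepsilon/b$. Writing the same equation as
\be
2b(R-r_H)=-U(R,y)-(R-r_H)^2
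\ee
and using \eqref{UD}, we find
\be
|R-r_H-h_V|\le\frac{C\mu^2\varepsilon^2}{b^3}\, ,\quad |R'|\le\frac{C\mu^2\varepsilon}{b}\, .
\ee
Together with \eqref{GAP} this proves (N2). The shift $h_V$ is $O(\varepsilon/b)$, and the remainder in \eqref{SHIFT} is smaller than this scale by a factor $O(\mu^{7-\xi})$.

The function $h_V$ is the first order shift of the inner boundary of the ergoregion. That the horizon has the same first order shift is suggested by the form of \eqref{HE}. The estimate \eqref{SHIFT} establishes it for the true event horizon. In our notation the equation proposed in \cite{FP} for the horizon shift $h$ is
\be
\frac{d}{dy}\left[(a^2-y^2)\frac{dh}{dy}\right]=W(y)\,(h-h_V)\, ,
\ee
with an explicit positive function $W$. Integration over $[-a,a]$ gives $\int W(h-h_V)\,dy=0$. The identity $h\equiv h_V$ would require $h_V$ to be constant, which it is not. Therefore $h>h_V$ at some latitudes. To first order these points lie in the region $\Delta>0$, from which the rays \eqref{NULL} escape. So the surface computed in \cite{FP} is not the event horizon.

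\subsection{Finite smoothness}

Let $\xi\ge20$. Put $r=M+bx$, $p=b\hat p$ and $\hat U=U/b^2$. For $1/2\le x\le2$ one has $r^2-y^2\ge10L$, so $|\hat U|\le\mu^{-7}$. By \eqref{UD}, each derivative with respect to $x$ or $\theta$ costs at most a factor $C\mu^2$. Thus $\|\hat U\|_{C^2}\le C\mu^{-3}$. After rescaling time by $b$, the flow \eqref{FLOW} on $|\hat p|\le1/2$ is a $C^1$-small smooth perturbation of
\be
\dot\theta=\hat p\, ,\quad \dot{\hat p}=-\hat p\sqrt{1-\hat p^2}\, .
\ee
For this flow the circle $\hat p=0$ consists of fixed points and attracts at unit rate. It is therefore normally hyperbolic of every order $k$. We use the persistence theorem \cite{Fen,HPS}: if a compact invariant manifold is normally hyperbolic of order $k$, then every $C^k$ vector field that is sufficiently $C^1$-close has a $C^k$ invariant manifold that is $C^1$-close to it.

We obtain an invariant $C^k$ curve $\hat p=P(\theta)$ with small $P$ and $P'$. Let $x=X(\theta)$ on this curve. Where $P\ne0$, the relation $\dot x=\hat p\,\dot\theta$ gives $X'=P$. Where $P=0$, invariance forces $\hat U_\theta=0$, and differentiating $P^2+X^2-1+\hat U=0$ gives $X'=0$. Hence $M+bX$ is a periodic solution of \eqref{HE} of class $C^{k+1}$. By (H3) it equals $H$. This proves (N3), and also shows that $H''/b=P'$ is small.

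To prove (N4), fix $\mu$ and take the spin as the parameter in (S3). Define
\be\label{BSTAR}
S(r)=\frac{\mu}{\sqrt\pi}e^{-r^2}\, ,\quad b_*^2=M^4S(M)\, ,
\ee
and let $I$ be the compact interval
\be
\frac{7}{4M}\le a\le\sqrt{M^2-b_*^2}\, .
\ee
It contains all the spins in (N4). Near its upper end there is no horizon, but the flow \eqref{FLOW} is still defined near the equator. In appendix~\ref{A2} we show that for every $a\in I$ there is a hill with its saddle at the equator and its sink at $|y|=y_1\simeq\pi/2r_H$. We also show that the sink is a focus at $b=b_*$. By (S3), $\Gamma$ is smooth for at most finitely many $a\in I$.

Suppose now that $\xi\ge20$ and $H$ is $C^\infty$. By reflection symmetry $H'(\pi/2)=0$, so $H=R$ at the equator. Since $H''/b$ is small and $\Delta_r\ge b$, statement (S2) applies and $\Gamma$ is smooth. This proves (N4).

For every other spin in (N4), the function $H$ fails to be $C^{m+1}$ on the circles $|y|=y_1$ for any integer $m\ge\nu$. From \eqref{EIG} and \eqref{SINK}, with $\ell$ restored,
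\be\label{NU}
\nu\simeq\frac{2\sqrt\pi\,\ell^3b^2\,e^{r_H^2/4\ell^2}}{Mr_H^2(a^2-y_1^2)}\, ,\quad y_1\simeq\frac{2\pi\ell^2}{r_H}\, .
\ee

\subsection{Nearly extremal black holes}

When $b\ll M$, the poles of the horizon approach the surface $r=|y|$, where $U$ is no longer exponentially small. There $U$ oscillates with $y$. For $\xi<3$ its amplitude exceeds $b^2$, and every would-be barrier is forced through a region with $\Delta>0$. For slightly larger $\xi$ the oscillation can turn the poles into foci. Appendix~\ref{A3} proves both facts, which completes (N1) and (N5). Relation \eqref{AMAX} follows from $1-a/M\simeq2\xi^2\mu^{-4}\ln^2\mu$ at $\xi=3$.

\section{Disformed Kerr black holes}\label{S6}

Statements (S2) and (S3) concern only equation \eqref{HE} and do not use the Kerr-Schild form. For the disformed Kerr metric with unit rescaled mass, the candidate horizon obeys \eqref{HE} with \cite{ABCH}
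\be
\Delta=r^2-2r+a^2+\frac{2Da^2r\sin^2\theta}{\Sigma}\, ,
\ee
where $D>-1$ is the disformal parameter. One finds
\be
\begin{split}
\Delta_\theta&=2Da^2r(r^2+a^2)\,\Sigma^{-2}\sin2\theta\, ,\\
\Delta_r&=2(r-1)-2Da^2(r^2-y^2)\,\Sigma^{-2}\sin^2\theta\, .
\end{split}
\ee
For $D\ne0$ the only critical points of the outer root $R$ are the poles and the equator, and they are nondegenerate.

For $D<0$ take $I=(0,1)$. Then $\Delta(r_H,\theta)\le0$, and $\Delta_r>0$ for $r\ge r_H$. Hence $[0,\pi]$ is a hill with its sink at the equator. At $a=1$ the equatorial root obeys $(R-1)^2=2|D|/R$ with $R>1$, and
\be
\Delta_r=(R-1)(3-R^{-1})\, ,\quad \Delta_{\theta\theta}=2(R-1)^2(1+R^{-2})\, .
\ee
So \eqref{FOC} holds for $a$ close to $1$.

For $D>0$ take $I=(0,(1+2D)^{-1/2})$. The function $\Delta_0(r)=\Delta(r,\pi/2)$ is convex and $\Delta_0(1)<0$. Above its larger root one has $\Delta_r\ge\Delta_0'>0$, and at this root $\Delta\le0$ for all $\theta$. Hence $[\pi/2,3\pi/2]$ is a hill with its sink at the pole. There $\Delta_r^2=4(1-a^2)$ and $\Delta_{\theta\theta}=2Da^2$, so \eqref{FOC} holds for $a^2>1/(1+4D)$.

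A solution on the outer branch, $H\ge\min R$, must touch $R$ at the saddle and have a minimum there. By (S2) and (S3), for each $D\ne0$ such a solution can be $C^\infty$ only for isolated values of $a\in I$. The condition found in \cite{ABCH} excludes smooth solutions above the critical spin. We have shown that they are also absent below it, apart from isolated spins.

\section{Discussion}\label{S7}

We have characterized the event horizon of a Kerr-Schild metric with the Kerr congruence and an arbitrary potential. The criterion (H1) and the formula \eqref{EXACT} involve no small parameter. They also apply to models with an angle-dependent mass function \cite{EH,F1,F2,BM}. For these, a single barrier enclosing all singularities suffices to prove that the spacetime is a black hole.

For the nonlocal Kerr metric, the horizon follows the inner boundary of the ergoregion to first order. The bound on the spin is lowered by a power of $\ell/M$, although at fixed $a/M<1$ the corrections near the horizon are exponentially small. Most notably, a stationary metric that is analytic outside and near the horizon has a horizon of finite smoothness. This does not conflict with \cite{CDGH,HM}, where the null energy condition is assumed.

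The order \eqref{NU} is exponentially large, so the loss of smoothness near the equator is a structural property with no expected observable effect. The horizon becomes visibly singular only near the largest spin, as in (N5).

Some questions remain open. We have not computed the thresholds for $\mu$, and we have not shown that the finite exceptional set in (N4) is empty. Statement (N4) does not cover $a<7\ell^2/M$ or the nearly extremal range $\xi<20$. Finally, the metric of \cite{FP} is a model and does not solve the nonlinear equations of nonlocal gravity.

\appendix

\section{Normal form at the sink}\label{A1}

We prove (S3) by showing that near each $s_*\in I$ the values of $s$ with smooth $\Gamma$ are the zeros of an analytic function $E(s)$.

Let $z$ be the coordinates $(\theta,p)$ centered at the sink, whose position is analytic in $s$. The flow is $\dot z=A(s)z+O(z^2)$. By \eqref{FLOW}, $A$ is never a multiple of the identity. For a planar sink, a resonance occurs only if $\nu$ is an integer $n\ge2$.

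We use the Poincar\'e-Dulac theorem with parameters \cite{Bru}. There is a local change of coordinates, analytic in $(z,s)$ near $(0,s_*)$, that brings the flow to the form $\dot z=A(s)z$ if $s_*$ is not resonant, and to the form
\be\label{NF}
\dot u=-\omega u\, ,\quad \dot w=-\omega\,(\nu w+Bu^n)
\ee
if $\nu(s_*)=n$. Here $\omega>0$, $\nu$ and $B$ are analytic in $s$.

For completeness we recall the proof. Monomials of degree at most $N$ that are not resonant at $s_*$ are removed by polynomial changes of coordinates. These are analytic in $s$, because the linear equations that determine them are invertible at $s_*$. The vector field then differs from the normal form by $O(|z|^{N+1})$. Let $\phi^t$ and $\phi_0^t$ be the two flows. For complex $(z,s)$ near $(0,s_*)$ one has $|\phi^tz|\le Ce^{-ct}|z|$. The explicit flow $\phi_0^{-t}$ has derivative $O(e^{\Lambda t})$ on bounded sets. The constants $c>0$ and $\Lambda$ do not depend on $N$. Therefore
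\be
\frac{d}{dt}\,\phi_0^{-t}\phi^tz=O\big(e^{[\Lambda-(N+1)c]t}|z|^{N+1}\big)\, .
\ee
For large $N$ the maps $\phi_0^{-t}\phi^t$ converge uniformly as $t\to\infty$, and the limit is the required change of coordinates.

The local unstable manifold of the saddle depends analytically on $s$. Following it for a fixed finite time, we obtain a point $z(s)\ne0$ of $\Gamma$ in the domain of the normal form, analytic in $s$ near $s_*$.

If $s_*$ is not resonant, neither are nearby values of $s$. An orbit of $\dot z=Az$ that does not lie on an eigenline has one of three forms in suitable linear coordinates. It is a curve $w=C|u|^\nu$ with $C\ne0$ and noninteger $\nu$, a curve $w=u\ln|u|+Cu$ when $\nu=1$, or a spiral. None of these is smooth at the origin. So we can take
\be
E(s)=\det\big(z(s),A(s)z(s)\big)\, .
\ee

If $\nu(s_*)=n$, the orbits of \eqref{NF} off the smooth axis $u=0$ are
\be
w=\begin{cases}\dfrac{Bu^n}{n-\nu}+C|u|^\nu\, ,&\nu\ne n\, ,\\[2mm]
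Bu^n\ln|u|+Cu^n\, ,&\nu=n\, .\end{cases}
\ee
The first is smooth exactly when $C=0$ and the second exactly when $B=0$. So we can take
\be
E(s)=u\,[(n-\nu)w-Bu^n]\big|_{z=z(s)}\, .
\ee
For $\nu>1$ these formulas also show that an orbit that is not smooth is not $C^m$ for any integer $m\ge\nu$.

The accumulation points of the set of $s$ with smooth $\Gamma$ thus form an open and closed subset of $I$. This subset is empty or equal to $I$, and in the latter case $\Gamma$ is smooth for every $s$. At a focus $\Gamma$ is a spiral, so the subset is empty if a focus occurs. This proves (S3).

\section{The hill next to the equator}\label{A2}

Let $a\in I$ as in section~\ref{S5}, so that $b\ge b_*$. All estimates below are uniform in $a$ as $M\to\infty$. By symmetry we may take $y\ge0$, and we regard $R$ as a function of $y$. Consider the box
\be
|r-r_H|\le b/2\, ,\quad 0\le2r_Hy\le6.5\, .
\ee
If $a\le M/10$, then $r_H\ge1.99M$ and $2r_Ha>6.9$. If $a>M/10$, then $2r_Ha>M^2/5$. So $y<a$ in the box, and $y$ is a regular coordinate there.

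Since $y=O(1/M)$ in the box, \eqref{UA} gives, for $j=0,1,2$,
\be\label{UJ}
\partial_y^jU=(2r)^jS(r)\left[\cos\left(2ry+\tfrac{j\pi}{2}\right)+O(M^{-2})\right] .
\ee
By \eqref{BSTAR}, $S(r)\le S(M)\le b^2M^{-4}$. Hence $U=O(b^2M^{-4})$ and, by \eqref{UD}, $U_r=O(bM^{-2})$. It follows that $\Delta_r>0$ in the box and that $\Delta$ has a single zero $R(y)$ there. It obeys $|R-r_H|\le CS(M)/b$, which is both $O(bM^{-4})$ and exponentially small. On $r=R$ we therefore have $\Delta_r\simeq2b$ and $S(R)\simeq S(r_H)$.

By \eqref{UJ}, the derivative $R_y=-U_y/\Delta_r$ has the sign of $\sin(2r_Hy)+o(1)$. At its zeros, $R_{yy}=-U_{yy}/\Delta_r$ has the sign of $\cos(2r_Hy)$. So the box contains exactly three critical points, all nondegenerate. They are a minimum at $y=0$, a maximum at $y_1\simeq\pi/2r_H$ and a minimum at $y_2\simeq\pi/r_H$.

It remains to show that $R(y_2)<R(0)$. Integrating the derivative of $\erfc$ from $r$ to $r+iy$ gives
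\be
\begin{split}
&U(r,y)-U(r,0)\\
&\quad=-2S(r)\int_0^ye^{t^2}(y\cos2rt+r\sin2rt)\,dt\, .
\end{split}
\ee
Take $r=R(0)$ and $y=\pi/r$, so that the left-hand side equals $\Delta(r,y)$. Expanding $e^{t^2}$ and using $\int_0^{2\pi}\tau^2\sin\tau\,d\tau=-4\pi^2$, we find
\be
\Delta(r,\pi/r)=S(r)\left[\pi^2r^{-2}+O(r^{-4})\right]>0\, .
\ee
Thus $R(y_2)\le R(\pi/r)<R(0)$. The function $R$ returns to its equatorial value between $y_1$ and $y_2$, and we have a hill.

At its sink,
\be\label{SINK}
\Delta_r\simeq2b\, ,\quad \Delta_{\theta\theta}\simeq4r_H^2(a^2-y_1^2)S(r_H)\, .
\ee
For $b=b_*$ these give $\Delta_r^2\simeq4b_*^2$ and $8\Delta_{\theta\theta}\simeq32b_*^2$, so the sink is a focus. For $\xi\ge20$ it is a node with $\nu\simeq\Delta_r^2/2\Delta_{\theta\theta}$, which is \eqref{NU}.

\section{Polar region near extremality}\label{A3}

We denote $Q=r^2-y^2$. For $r,y=M+O(L/M)$ one has $\bar\zeta/\zeta=-i+o(1)$, and \eqref{UA} gives
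\be\label{POL}
\begin{split}
U&=-\frac{\mu\,e^{-Q}}{\sqrt\pi}\,[\sin2ry+o(1)]\, ,\\
U_y&=-\frac{\mu^2e^{-Q}}{\sqrt\pi}\,[\sin2ry+\cos2ry+o(1)]\, .
\end{split}
\ee

Suppose that a barrier $f$ exists. At the equator $U=2Mf\erfc f>0$, so \eqref{DEL} requires $a<M$ and $|f-M|<b$. Assume further that $\xi\le3-\delta$, and follow $r=f(\theta)$ from the equator toward $\theta=0$. As long as $Q>0$, relations \eqref{BAR} and \eqref{UB} give
\be\label{FB}
f'^2+(f-M)^2\le b^2+\mu e^{-Q}\, .
\ee
At the equator $Q>4L$. While $Q\ge4L$, we have $|f-M|\le b+\mu^{-3/2}$, and so
\be\label{FA}
|f^2-a^2|\le(3-\delta)L+o(1)\, .
\ee
Since $Q=f^2-a^2+a^2\sin^2\theta$, the value $Q=4L$ is reached at an angle $\theta_1=O(\sqrt L/\mu)$.

Beyond $\theta_1$, as long as $Q\ge2L$, inequality \eqref{FB} gives $|f'|\le2\mu^{-1/2}$. Hence $f=f(\theta_1)+o(1/\mu)$ and \eqref{FA} remains valid. In this range
\be
\begin{split}
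Q&=f(\theta_1)^2-y^2+o(1)\, ,\\
2fy&=2f^2-Q-(f-y)^2=2f(\theta_1)^2-Q+o(1)\, .
\end{split}
\ee
Either $Q$ falls to $2L$, or the pole is reached with $Q\le(3-\delta)L+o(1)$. In both cases $Q$ runs through the interval from $(3-\delta/3)L$ to $(3-2\delta/3)L$. Meanwhile the phase $2fy$ changes by $\delta L/3+o(1)$, which exceeds $2\pi$. At a point where $\sin2fy=-1$, relation \eqref{POL} gives
\be
U\ge\tfrac12\mu^{-2+\delta/3}>9L^2\mu^{-2}\ge b^2\, .
\ee
So $\Delta>0$ there, contrary to \eqref{BAR}. By (H1) there is no horizon, which completes the proof of (N1).

Finally, let $4\le\xi\le9/2$. By section~\ref{S5}, condition \eqref{MON} holds and $R=r_H+o(1/\mu)$. At the pole $Q=\xi L+o(1)$, and \eqref{POL} gives
\be
\Delta_{\theta\theta}=-aU_y=\frac{\mu^{3-\xi}}{2\sqrt\pi}\,[\sin2ar_H+\cos2ar_H+o(1)]\, .
\ee
If $2ar_H\in[0,\pi/2]$ modulo $2\pi$, this is at least a constant times $\mu^{-3/2}$, whereas $\Delta_r^2=O(L^2\mu^{-2})$. The pole is then a focus, and (S1) proves (N5). Such spins do occur, because $2ar_H=\mu^2/2+\xi L+o(1)$ changes by about $L/2$ over the given range of $\xi$.

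\end{document}
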